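\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Phased matroids determine the topology of complex hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the complex analogue of the theorems of Salvetti and of Bj\"orner and Ziegler: complex hyperplane arrangements with the same phased matroid are ambient homeomorphic. For the complement, much less information suffices. If two arrangements have the same matroid and the ratios of their corresponding maximal minors lie in an open half-plane, then their complements are diffeomorphic. This fails for closed half-planes. In particular a finite invariant, the signs of the real and imaginary parts of the maximal minors, determines the diffeomorphism type.

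We also show that a $3$-connected phased matroid which is not essentially oriented has at most one realization up to scaling, and that the Topological Representation Theorem fails for covectors of phased matroids, already in rank $2$.
\end{abstract}

\section*{Introduction}

How much must one know about the equations of a hyperplane arrangement in order to know its topology? Knowing which maximal minors vanish, that is, knowing the matroid, is not enough: Rybnikov \cite{Ry} found two arrangements with the same matroid and different fundamental groups. For real equations, the signs of the minors are enough. Salvetti \cite{Sa} showed that the oriented matroid determines the homotopy type of the complex complement, and Bj\"orner and Ziegler \cite{BZ} that it determines the homeomorphism type.

Anderson and Delucchi \cite{AD}, building on Below, Krummeck and Richter-Gebert \cite{BKR}, developed the theory in which signs are replaced by phases. Their complex matroids are now called \emph{phased matroids}. They hoped that phased matroids would serve complex arrangements as oriented matroids serve real ones, and that there might be a Topological Representation Theorem like that of Folkman and Lawrence \cite{FL}. This leaves two questions.
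\begin{itemize}
\item Does the phased matroid of a complex arrangement determine its topology?
\item Do the nonzero covectors of a rank $r$ phased matroid form a $(2r-1)$-sphere?
\end{itemize}
We show that the first answer is yes, and that for the complement the phases need only be known up to an error of less than $\pi/2$. The second answer is no.

\medskip

We briefly review earlier work. Bj\"orner and Ziegler \cite{BZ}, and then Ziegler \cite{Zi}, treat an arbitrary complex arrangement by recording the signs of the real and imaginary parts of all \emph{points} of the ambient space. This gives a cell decomposition. The method does not carry over to phased matroids, because the phases of the minors do not determine the phases of the points \cite[Section 5.2]{AD}. Randell \cite{Ra} proved that the diffeomorphism type is constant in a continuous family with constant matroid. But the realizations of a phased matroid, even of an oriented one, need not form a connected family.

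The results we know of on the first question concern real arrangements or uniform matroids. Delucchi, Hoessly and Saini \cite{DHS} showed that arrangements with the same uniform matroid have diffeomorphic complements. Uniqueness of realizations of uniform phased matroids that are not essentially oriented was proved in rank $2$ in \cite{BKR} and in all ranks by Ruiz \cite{Ru}. As for the second question, covectors were studied by Baker and Bowler \cite{BB} and Anderson \cite{An}. Alvarez and Geoghegan \cite{AG} developed the topology of the posets involved, and Alvarez \cite{Al} obtained a sphere in corank $1$ over the tropical phase hyperfield.

Our main new tool is the correspondence that relates a point $x$ of one complement to a point $y$ of the other when $\Re(y_e/x_e)>0$ for all $e$. It has nonempty convex fibers on both sides, so no cell decomposition is needed. Several other ingredients are borrowed. Combining the Cauchy--Binet formula with positive weights is a standard device for real sign vectors; see \cite{MFR}. The passage from homotopy equivalence to diffeomorphism follows the theory of thickenings \cite{Wa}. Uniqueness of realizations is deduced from Loewy's theorem on principal minors \cite{Lo}, applied to an oblique projection; principal minors of orthogonal projections are used for the absolute values of Pl\"ucker coordinates in \cite{Vi}. Our counterexample uses linear independence of phase patterns, for which see \cite{BSZ}.

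\section{Phased matroids and arrangements}

This section fixes notation, states the results, and indicates where each is proved. The deeper results that we quote are stated in the Appendix.

\subsection{Realizations}

Let $E$ be a nonempty ordered finite set. Throughout, $V,W\subseteq\C^E$ are subspaces of dimension $r$, given as the row spaces of $r\times E$ matrices $P$ and $Q$. For an $r$-subset $B\subseteq E$, the corresponding maximal minors are $p_B$ and $q_B$. For $\delta\in\C^E$ we write $\delta^B=\prod_{e\in B}\delta_e$, and similarly for diagonal matrices.

The \emph{matroid} of $V$ has as bases the sets $B$ with $p_B\ne0$. Its rank function is denoted by $\rk$. Put $\ph(z)=z/|z|$ for $z\neq 0$ and $\ph(0)=0$. The function $B\mapsto\ph(p_B)$ is a \emph{phirotope}, and its class modulo a global factor in $S^1$ is the \emph{phased matroid} of $V$. We say that $V$ \emph{realizes} it. (In \cite{AD} the realization attached to $P$ is its kernel. The row space is more convenient here.)

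If the matroid has no loops, the sets $V\cap\{x_e=0\}$ are hyperplanes in $V$. Every essential central arrangement arises in this way. Its \emph{complement} is
\[V^\times=V\cap(\C^*)^E.\]
Its \emph{projective complement} is $V^\times/\C^*$, which is identified with $\{x\in V^\times: x_e=1\}$ for any $e\in E$.

\begin{defn}
The pair $V,W$ is \emph{acute} if $V$ and $W$ have the same matroid and the ratios $q_B/p_B$, for $B$ a basis, lie in an open half-plane bounded by a line through $0$.
\end{defn}

This does not depend on the choice of $P$ and $Q$. Two realizations of one phased matroid form an acute pair, since their ratios lie on a single ray.

\subsection{The topology of an arrangement}

\begin{thmA}\label{A}
Let $V,W$ be an acute pair whose matroid has no loops.
\begin{enumerate}
\item There is a homotopy equivalence $V^\times\to W^\times$ that commutes up to homotopy with the inclusions into $(\C^*)^E$. The projective complements are also homotopy equivalent.
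\item The complements $V^\times$ and $W^\times$ are diffeomorphic.
\end{enumerate}
\end{thmA}

\begin{proof}
Part (1) is Proposition~\ref{homotopy}. Part (2) follows from it by Proposition~\ref{diffeo}.
\end{proof}

The compatibility in (1) means, for instance, that the Milnor fibers are homotopy equivalent. Indeed, they are the homotopy fibers of $x\mapsto\prod_e x_e$.

\begin{cor}
The diffeomorphism type of the complement of a complex hyperplane arrangement is determined by the signs, in $\{+,0,-\}$, of the real and imaginary parts of its maximal minors.
\end{cor}

\begin{proof}
If these signs agree for $P$ and $Q$, then the bases agree, and for each basis $\Re(q_B\bar p_B)=\Re q_B\Re p_B+\Im q_B\Im p_B>0$.
\end{proof}

\begin{remark}
The word ``open'' cannot be replaced by ``closed''. Artal Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV} found two real line arrangements with the same matroid whose projective complements have non-isomorphic fundamental groups. For this pair all the ratios are real, so they lie in a closed half-plane.
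\end{remark}

When the phases agree exactly, we can match the arrangements themselves.

\begin{thmA}\label{B}
Let $V$ and $W$ realize the same phased matroid, and let $e\in E$. There is a homeomorphism $h:V\to W$ such that $h(x)_e=x_e$ for all $x$, and
\[h\big(V\cap\{x_f=0\}\big)=W\cap\{x_f=0\}\qquad\text{for all } f\in E.\]
\end{thmA}

\begin{proof}
This is contained in Proposition~\ref{tame}. Its proof splits the matroid into $3$-connected pieces and applies Theorem~\ref{C} to each piece.
\end{proof}

Restricting $h$ to $\{x_e=1\}$ gives the same conclusion for affine arrangements. In particular the projective complements are homeomorphic.

\subsection{Uniqueness of realizations}

A matroid on $E$ is \emph{connected} if $\rk X+\rk Y\ge r+1$ for every partition of $E$ into nonempty sets $X,Y$. It is \emph{$3$-connected} if in addition $\rk X+\rk Y\ge r+2$ whenever $|X|,|Y|\ge2$. Call a subspace \emph{real} if it is invariant under complex conjugation. The phased matroid of $V$ is \emph{essentially oriented} if $\Theta V$ is real for some unitary diagonal matrix $\Theta$. This depends only on the phases of the $p_B$.

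\begin{thmA}\label{C}
Let $V$ and $W$ realize the same phased matroid, with $3$-connected underlying matroid. Then at least one of the following holds.
\begin{enumerate}
\item $W=DV$ for a positive diagonal matrix $D$.
\item For some unitary diagonal matrix $\Theta$, the subspaces $\Theta V$ and $\Theta W$ are real and have the same oriented matroid.
\end{enumerate}
In particular, if the phased matroid is not essentially oriented, its realization is unique up to positive scaling of the coordinates.
\end{thmA}

\begin{proof}
See Section~\ref{sec:rigid}.
\end{proof}

\subsection{Covectors}

Let $\mathcal M$ be a phased matroid in the sense of the phirotope axioms of \cite{AD}, not necessarily realizable. Say that a finite list of complex numbers is \emph{balanced} if all its terms are zero, or if $0$ lies in the convex hull of its nonzero terms. Define
\[\Sigma(\mathcal M)=\big\{z\in\C^E\setminus\{0\}:\ (C(e)z_e)_{e\in E}\text{ is balanced for every phased circuit }C\big\}.\]
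Up to a complex conjugation, which we suppress, the phase vectors of the points of $\Sigma(\mathcal M)$ are the nonzero covectors of $\mathcal M$ over the tropical phase hyperfield. They include the covectors for the stricter orthogonality of \cite{AD}.

If $V$ realizes $\mathcal M$, then $V\setminus\{0\}\subseteq\Sigma(\mathcal M)$. For any basis $B$, the projection $V\setminus\{0\}\to\C^B\setminus\{0\}$ is a homeomorphism. A topological representation of $\mathcal M$ should supply a substitute for this sphere.

\begin{thmA}\label{D}
There are a uniform phased matroid $\mathcal M$ of rank $2$ on six elements and a basis $B$ such that
\begin{enumerate}
\item there is a continuous $S^1$-equivariant map $\Sigma(\mathcal M)\to S^1$, and
\item the projection $\Sigma(\mathcal M)\to\C^B\setminus\{0\}$ is null-homotopic.
\end{enumerate}
No nonempty $S^1$-invariant set of nonzero covectors of $\mathcal M$ has a simply connected topological order complex. In particular, none gives a homotopy $3$-sphere.
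\end{thmA}

\begin{proof}
Parts (1) and (2) are proved in Section~\ref{sec:counter}. A point of the topological order complex \cite{AG} is a formal convex combination $\sum t_kX_k$ of a chain of covectors. Evaluating this sum in $\C^E$ gives a vector whose phase is a member of the chain. So the order complex maps continuously and equivariantly to $\Sigma(\mathcal M)$, and by (1) to $S^1$. Each $S^1$-orbit is then a loop that maps with degree one, and is not contractible.
\end{proof}

\begin{remark}
Two questions remain open here. We do not know whether acute pairs are ambient homeomorphic. The example in Theorem~\ref{D} is not realizable, and we do not know whether the covectors of a realizable phased matroid always form a homotopy sphere.
\end{remark}

\section{Acute pairs}

This section proves Theorem~\ref{A}.

\subsection{A correspondence with convex fibers}

For $S\subseteq E$, let $V_S$ be the projection of $V$ to $\C^S$.

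\begin{lemma}\label{pairing}
Let $V,W$ be acute, let $S\subseteq E$, and let $\delta\in\R_{>0}^S$. Then the pairing $(y,x)\mapsto\sum_{e\in S}\delta_ey_e\bar x_e$ between $W_S$ and $V_S$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $k=\rk S$. After row operations, we may assume that the last $r-k$ rows of $P$ and of $Q$ vanish on $S$. Let $P'$ and $Q'$ be the $k\times S$ blocks in the first $k$ rows. Their row spaces are $V_S$ and $W_S$.

Fix a basis $J$ of the contraction of the matroid by $S$. For every $k$-subset $I\subseteq S$, block triangularity gives
\[p_{I\cup J}=\pm c\,p'_I,\qquad q_{I\cup J}=\pm c'q'_I.\]
Here the two signs are equal, and $c,c'$ are nonzero constants. Hence $V_S,W_S$ is an acute pair. By the Cauchy--Binet formula, the determinant of the pairing is
\[\det\big(Q'\diag(\delta)P'^*\big)=\sum_{I\text{ a basis of }S}\delta^I\,|p'_I|^2\,\frac{q'_I}{p'_I}.\]
The terms lie in one open half-plane, so the sum is nonzero.
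\end{proof}

\begin{lemma}\label{farkas}
Let $V,W$ be acute. For every $x\in V^\times$ there is $y\in W$ with $\Re(y_e\bar x_e)>0$ for all $e\in E$.
\end{lemma}

\begin{proof}
Suppose not. Then the real subspace $\{(\Re(y_e\bar x_e))_{e\in E}: y\in W\}$ of $\R^E$ misses the open positive orthant. By Gordan's theorem it is orthogonal to a nonzero vector $\delta\in\R_{\ge0}^E$. Applying this to both $y$ and $iy$ gives
\[\sum_e\delta_ey_e\bar x_e=0\qquad\text{for all }y\in W.\]
Let $S$ be the support of $\delta$. The restriction of $x$ to $S$ is a nonzero vector of $V_S$ that pairs to zero with all of $W_S$. This contradicts Lemma~\ref{pairing}.
\end{proof}

\begin{prop}\label{homotopy}
Theorem~\ref{A}(1) holds.
\end{prop}

\begin{proof}
Consider the open set
\[Z=\{(x,y)\in V\times W:\ \Re(y_e\bar x_e)>0\text{ for all }e\in E\}\subseteq V^\times\times W^\times.\]
The fibers of $Z\to V^\times$ are convex, and they are nonempty by Lemma~\ref{farkas}. Since $Z$ is open, this projection has local sections with $y$ constant. A partition of unity combines them into a global section. The straight-line homotopy in the fibers deforms $Z$ onto that section. So $Z\to V^\times$ is a homotopy equivalence.

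Acuteness is symmetric in $V$ and $W$, so $Z\to W^\times$ is a homotopy equivalence too. For $(x,y)\in Z$ and $0\le t\le1$, every coordinate of $(1-t)x+ty$ is nonzero. Hence the two projections are homotopic as maps to $(\C^*)^E$. This proves the first assertion.

The diagonal action of $\C^*$ preserves $Z$. Fix $e\in E$. Identify $Z/\C^*$ with $\{(x,y)\in Z: x_e=1\}$. The argument above shows that $Z/\C^*\to V^\times/\C^*$ is a homotopy equivalence. Using the slice $y_e=1$ instead, we see that $Z/\C^*\to W^\times/\C^*$ is one as well.
\end{proof}

\subsection{From homotopy equivalence to diffeomorphism}

\begin{prop}\label{diffeo}
Let $V,W$ have the same loopless matroid. If $U=V^\times/\C^*$ and $U'=W^\times/\C^*$ are homotopy equivalent, then $V^\times$ and $W^\times$ are diffeomorphic.
\end{prop}

\begin{proof}
Put $d=r-1$. We have diffeomorphisms $V^\times\cong U\times\R\times S^1$ and $W^\times\cong U'\times\R\times S^1$. If $d\le1$, then $U$ and $U'$ are points, or planes with the same number of punctures. So assume $d\ge2$.

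\smallskip\noindent\emph{1. Thickening.} The manifold $U$ is a smooth affine variety and an open subset of $\C^d$. By Theorem~\ref{top}(1), it is the interior of a compact parallelizable manifold $\overline U$ with handles of index at most $d$. Let $N$ be $\overline U\times[0,1]$ with corners rounded, and define $N'$ from $U'$ in the same way.

These are connected parallelizable manifolds of dimension $2d+1$, with handles of index at most $d$. Read from the boundary, the handles have index at least $d+1\ge3$. Therefore $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)$ is an isomorphism. The same holds for $N'$.

\smallskip\noindent\emph{2. Embedding.} Both tangent bundles are trivial. By Theorem~\ref{top}(2), a homotopy equivalence $N\to\operatorname{int}N'$ is homotopic to an immersion $j$. Choose a Morse function giving the handles of $N$, with $\partial N$ as its top level. Let $K$ be the union of the descending discs of its critical points. This is a compact set and a finite union of submanifolds of dimension at most $d$. The downward flow isotopes $N$ into any neighborhood of $K$.

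Since $2d<2d+1$, transversality lets us perturb $j$ so that it is injective on $K$. A local diffeomorphism that is injective on a compact set is injective on a neighborhood of that set. Precomposing with the flow, we obtain an embedding $N\subset\operatorname{int}N'$ which is a homotopy equivalence.

\smallskip\noindent\emph{3. The region between.} Let $H=N'\setminus\operatorname{int}N$ and $\pi=\pi_1(N')$. By Step 1 and van Kampen's theorem, $\pi_1(H)\to\pi$ is an isomorphism. Hence both boundary inclusions into $H$ are isomorphisms on $\pi_1$. Excision gives
\[H_*(H,\partial N;\mathbb Z\pi)=H_*(N',N;\mathbb Z\pi)=0,\]
so $\partial N\to H$ is a homotopy equivalence. By Poincar\'e--Lefschetz duality, so is $\partial N'\to H$. Thus $H$ is an $h$-cobordism of dimension $2d+1\ge5$.

By Theorem~\ref{top}(3), $H\times S^1$ is a product cobordism. Hence $N\times S^1\cong N'\times S^1$. Taking interiors gives $V^\times\cong W^\times$.
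\end{proof}

\section{Rigidity of $3$-connected phased matroids}\label{sec:rigid}

This section proves Theorem~\ref{C}. Scale a row of $Q$ so that $q_B/p_B>0$ for every basis $B$.

If $r=0$ or $r=|E|$, there is nothing to prove. If $r=1$, alternative (1) holds with $D_e=q_e/p_e$. If $r=|E|-1$, it holds with $D_e=p_{E\setminus e}/q_{E\setminus e}$. So assume $|E|\ge4$.

The matrix $G=\bar PQ^T$ has determinant $\sum_B\bar p_Bq_B>0$. Define the $E\times E$ matrix
\[K=Q^TG^{-1}\bar P.\]
It is the projection onto $W$ along the orthogonal complement of $V$. The images of $K$, $\bar K$ and $K^*$ are $W$, $\overline W$ and $V$, respectively.

\begin{lemma}\label{K}
All principal minors of $K$ are real. For every partition $E=X\sqcup Y$, the block $K[X,Y]$ has rank at least $\rk X+\rk Y-r$.
\end{lemma}

\begin{proof}
For $u\in\C^E$, the identity $\det(I+AA')=\det(I+A'A)$ and the Cauchy--Binet formula give
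\[\det\big(I+\diag(u)K\big)=\frac{\det\big(\bar P(I+\diag(u))Q^T\big)}{\det G}=\frac{\sum_B\bar p_Bq_B\prod_{e\in B}(1+u_e)}{\sum_B\bar p_Bq_B}.\]
The right side is a polynomial in $u$ with real coefficients. On the left side, the coefficient of $u^S$ is $\det K[S,S]$. This proves the first claim.

The block $K[X,Y]$ is the product of an $X\times r$ matrix of rank $\rk X$ and an $r\times Y$ matrix of rank $\rk Y$. The second claim is therefore Sylvester's rank inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{K}, the matrices $K$ and $\bar K$ have the same principal minors. By the same lemma and $3$-connectivity, $K$ satisfies the hypotheses of Loewy's Theorem~\ref{loewy}. So there is an invertible diagonal matrix $\Delta$ such that $\Delta K\Delta^{-1}$ equals $K^*$ or $\bar K$. Comparing images, we get $\Delta W=V$ or $\Delta W=\overline W$.

In a connected matroid, any two distinct elements $e,f$ lie in a common circuit \cite{Ox}. Hence there is a basis $B$, containing $e$ but not $f$, such that $B'=(B\setminus e)\cup f$ is also a basis. For these bases, $\Delta^{B'}/\Delta^B=\Delta_f/\Delta_e$.

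Suppose $\Delta W=V$. Then $p_B=c\,\Delta^Bq_B$ for a constant $c$, so $\Delta^B$ has the same phase for all bases. Hence all the $\Delta_e$ have the same phase. Dividing $\Delta$ by this phase gives (1).

Suppose $\Delta W=\overline W$. Then $\bar q_B=c\,\Delta^Bq_B$, so $|\Delta^B|$ is the same for all bases. Hence all the $|\Delta_e|$ are equal, and we may assume that $\Delta$ is unitary. Choose a diagonal $\Theta$ with $\Theta^2=\Delta$. Then $\overline{\Theta W}=\Theta^{-1}\Delta W=\Theta W$. So the numbers $\Theta^Bq_B$ are real up to a common factor. The numbers $\Theta^Bp_B$ are positive multiples of them. Therefore $\Theta V$ is real and has the same oriented matroid as $\Theta W$.
\end{proof}

\section{Ambient homeomorphisms}

This section proves Theorem~\ref{B}. To glue homeomorphisms along $2$-separations, we need some control near the hyperplanes.

\begin{defn}
A homeomorphism $h:V\to W$ is \emph{tame} if for every $f\in E$ there is a bounded function $\ell_f:V\to\C$, continuous on $\{x_f\ne0\}$, such that
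\[h(x)_f=\exp(\ell_f(x))\,x_f\qquad\text{for all }x\in V.\]
\end{defn}

A tame homeomorphism satisfies $h(x)_f=0$ if and only if $x_f=0$. Invertible diagonal matrices give tame homeomorphisms, and compositions of tame homeomorphisms are tame.

\subsection{Real pieces}

The following is the homeomorphism underlying the real case of \cite{BZ}, together with the estimate that we need.

\begin{lemma}\label{real}
Let $V,W$ be real subspaces with the same oriented matroid, and let $e\in E$. There is a tame homeomorphism $h:V\to W$ with $h(x)_e=x_e$.
\end{lemma}

\begin{proof}
The real parts $V_\R=V\cap\R^E$ and $W_\R=W\cap\R^E$ have the same set of sign vectors \cite{BLSWZ}. For each nonzero sign vector $X$ in this set, choose $v^X\in V_\R$ and $w^X\in W_\R$ with sign $X$. Scale them so that $v^X_e=w^X_e$.

The cones spanned by $v^{X_1},\dots,v^{X_k}$, for chains $X_1<\dots<X_k$, form a barycentric subdivision of the fan cut out on $V_\R$ by the coordinate hyperplanes. The same holds for $W_\R$. So the rule
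\[h_\R\Big(\sum c_jv^{X_j}\Big)=\sum c_jw^{X_j}\qquad(c_j\ge0)\]
defines a homeomorphism $V_\R\to W_\R$ that preserves the coordinate $e$.

Choose $L\geq 1$ such that $w^X_f/v^X_f\in[1/L,L]$ whenever $X_f\ne0$. Along a chain, the nonzero $f$-coordinates all have the same sign. Hence $h_\R(u)_f=\mu u_f$ for some $\mu\in[1/L,L]$ depending on $u$ and $f$.

Put $h(u+iv)=h_\R(u)+ih_\R(v)$. For $x_f\ne0$, the ratio $h(x)_f/x_f$ has real part at least $1/L$ and modulus at most $L$. Its principal logarithm is therefore bounded and continuous.
\end{proof}

\subsection{Rescaling one coordinate}

\begin{lemma}\label{rescale}
Let $Y\subseteq\C^F$ be a subspace on which the coordinate $z_g$ is not identically zero, and let $\mathbb D\subset\C$ be a closed disc. There are homeomorphisms $\Phi_s:Y\to Y$, for $s\in\mathbb D$, such that $\Phi_s(z)$ and $\Phi_s^{-1}(z)$ are continuous in $(s,z)$, and:
\begin{enumerate}
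\item $\Phi_s(z)_g=\exp(s)z_g$;
\item $\Phi_s(z)=z$ if $z_g=0$;
\item for each $f\in F$, we have $\Phi_s(z)_f=\exp(m_f(s,z))z_f$, where $m_f$ is bounded, is continuous on $\{z_f\ne0\}$, and vanishes when $z_g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the intersection of $Y$ with a coordinate subspace a \emph{flat}. We first construct a Lipschitz map $\xi:Y\to Y$ that sends each flat into itself, satisfies $\xi(z)_g=z_g$, and vanishes on $\{z_g=0\}$.

Note that a map on a finite union of linear subspaces is Lipschitz if it is Lipschitz on each of them. Indeed, for subspaces $X,X'$ there is a constant $c$ such that any $x\in X$ and $x'\in X'$ admit $w\in X\cap X'$ with $|x-w|+|w-x'|\le c|x-x'|$.

Define $\xi$ on the flats in order of increasing dimension. On flats contained in $\{z_g=0\}$, put $\xi=0$. Let $X$ be any other flat, and choose $v\in X$ with $v_g=1$. On the union of the flats properly contained in $X$, the map $z\mapsto\xi(z)-z_gv$ is already defined. It is Lipschitz and takes values in the vector space $X\cap\{z_g=0\}$. Extend it to a Lipschitz map from $X$ to that space, by applying McShane's extension theorem to each real coordinate. Then add back $z_gv$. Distinct flats of equal dimension meet in a smaller flat, so these definitions are consistent.

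The Lipschitz function $\xi(z)_f$ vanishes on $Y\cap\{z_f=0\}$. So we can choose a Lipschitz constant $L$ for $\xi$ such that also $|\xi(z)_f|\le L|z_f|$ for all $z$ and $f$. For $c\in\C$ with $|c|\le1/(2L)$, put
\[\Psi_c(z)=z+c\,\xi(z).\]
By the contraction principle, $\Psi_c$ is a homeomorphism of $Y$ whose inverse is continuous in $(c,z)$. It multiplies $z_g$ by $1+c$ and fixes $\{z_g=0\}$ pointwise. It multiplies each nonzero coordinate by a number within $1/2$ of $1$.

Choose an integer $n$ so large that $|\exp(s/n)-1|\le1/(2L)$ on $\mathbb D$. Let $\Phi_s$ be the $n$-th iterate of $\Psi_{\exp(s/n)-1}$. Then (1) and (2) hold. For (3), take $m_f$ to be the sum of the principal logarithms of the $n$ successive factors when $z_f\neq0$, and $m_f=0$ otherwise.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{tame}
Let $V,W$ realize the same phased matroid, and let $e\in E$. There is a tame homeomorphism $h:V\to W$ with $h(x)_e=x_e$.
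\end{prop}

\begin{proof}
We use induction on $|E|$. Normalize $Q$ so that $q_B/p_B>0$ for all bases.

If the matroid is $3$-connected, apply Theorem~\ref{C}. In case (1), take $h=D/D_e$. In case (2), conjugate the map of Lemma~\ref{real} by $\Theta$.

If the matroid is disconnected, then $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$ along the same partition of $E$. The minors factor accordingly, so $V_j$ and $W_j$ have the same phased matroid. Take the product of the maps given by induction.

In the remaining case the matroid is connected, and $E=E_1\sqcup E_2$ with $|E_j|\ge2$ and $\rk E_1+\rk E_2=r+1$. We may assume $e\in E_1$.

\smallskip\noindent\emph{1. Splitting.} The spans of the columns of $P$ in $E_1$ and in $E_2$ meet in a line $\C v$. Append $v$ as a new column, indexed by $g$. Let $V_j\subseteq\C^{E_j\cup g}$ be the row space of the columns indexed by $E_j\cup g$. A linear functional on $\C^r$ is the same as a pair of functionals on the two spans that agree on $v$. So forgetting the coordinate $g$ identifies $V$ with
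\[\{(x,z)\in V_1\times V_2:\ x_g=z_g\}.\]
Define $W_1,W_2$ in the same way from $Q$ and a vector $w$.

We claim that $w$ can be scaled so that $V_j$ and $W_j$ have the same phased matroid for $j=1,2$. Write $p^j$ and $q^j$ for their Pl\"ucker coordinates, and let $I_j\subseteq E_j$ with $|I_1|+|I_2|=r$. Use a basis of $\C^r$ adapted to the two spans and to $v$. Block triangularity shows that, with suitable normalizations,
\[p_{I_1\cup I_2}=\begin{cases}
\pm p^1_{I_1}\,p^2_{I_2\cup g}&\text{if }|I_1|=\rk E_1,\\
\pm p^1_{I_1\cup g}\,p^2_{I_2}&\text{if }|I_2|=\rk E_2,\\
0&\text{otherwise.}
\end{cases}\]
The same formulas hold for $q$, with the same signs. The element $g$ is neither a loop nor a coloop of any of the four pieces. So each piece has bases that contain $g$ and bases that avoid it. It follows that $V_j$ and $W_j$ have the same matroid.

Put $\rho_j=\ph(q^j/p^j)$ on its bases. The formulas give
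\[\rho_1(I_1)\rho_2(I_2\cup g)=1,\qquad \rho_1(I_1\cup g)\rho_2(I_2)=1\]
whenever the arguments are bases. Thus $\rho_1$ equals a constant $\alpha$ on the bases avoiding $g$ and a constant $\beta$ on those containing $g$. Likewise $\rho_2$ equals $\beta^{-1}$ on the bases avoiding $g$ and $\alpha^{-1}$ on those containing $g$. Multiplying $w$ by $\alpha/\beta$ makes both $\rho_1$ and $\rho_2$ constant. This proves the claim.

\smallskip\noindent\emph{2. Reassembling.} We have $|E_j\cup g|<|E|$. By induction there are tame homeomorphisms $h_j:V_j\to W_j$, where $h_1$ preserves the coordinate $e$ and $h_2$ preserves the coordinate $g$. Write $h_1(x)_g=\exp(s(x))x_g$, where $s$ takes values in a closed disc $\mathbb D$ and is continuous on $\{x_g\ne0\}$. Apply Lemma~\ref{rescale} to $W_2$, and put
\[h(x,z)=\big(h_1(x),\ \Phi_{s(x)}(h_2(z))\big).\]
If $x_g=z_g$, then both components have $g$-coordinate $\exp(s(x))x_g$. So $h$ maps $V$ to $W$. It is bijective, with inverse
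\[(x',z')\longmapsto\big(x,\ h_2^{-1}(\Phi_{s(x)}^{-1}(z'))\big),\qquad x=h_1^{-1}(x').\]

Both maps are clearly continuous where the $g$-coordinate is nonzero. At a point $y$ of $W_2$ with $y_g=0$, we have $\Phi_s^{\pm1}(y)=y$ for all $s$. By compactness of $\mathbb D$, it follows that $\Phi_s^{\pm1}(y')\to y$ as $y'\to y$, uniformly in $s$. So both maps are continuous everywhere.

It remains to check tameness. For $f\in E_1$, use the function $\ell_f$ of $h_1$. For $f\in E_2$, add $m_f(s(x),h_2(z))$ to the function $\ell_f$ of $h_2$. This sum is bounded. It is continuous on $\{z_f\ne0\}$ by the same compactness argument, because $m_f$ vanishes when the $g$-coordinate does. Finally, $h$ preserves the coordinate $e$ because $h_1$ does.
\end{proof}

\section{A counterexample}\label{sec:counter}

This section proves Theorem~\ref{D}. The circuits of a rank $2$ configuration of six vectors span a space of dimension $4$. We construct a phased matroid with five circuits that are linearly independent for every choice of moduli.

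\subsection{The phirotope}

Let $E\subset\C$ consist of the six points
\[a_1=0,\quad a_2=4,\quad a_3=4i,\qquad b_1=3+i,\quad b_2=2i,\quad b_3=6.\]
They form a complete quadrilateral. The collinear triples are $T_0=\{b_1,b_2,b_3\}$ and $T_j=\{b_j,a_k,a_l\}$ for $\{j,k,l\}=\{1,2,3\}$. Put $T_4=\{a_1,a_2,a_3\}$.

No four of the points lie on a line or a circle. This is clear for the twelve quadruples that contain a collinear triple. The other three are the sets $E\setminus\{a_j,b_j\}$. Each consists of two pairs of points on the two lines through $a_j$. The products of the signed distances from $a_j$ along these lines are $24$ and $8$ for $j=1$, are $-8$ and $8$ for $j=2$, and are $8$ and $24$ for $j=3$. In each case they differ, so the quadruple is not concyclic.

Let $\varphi_0(u,v)=\ph(v-u)$. This is the phirotope of the vectors $(1,u)$, for $u\in E$. All cross-ratios are non-real. So for any four distinct elements, the three phases in the Grassmann--Pl\"ucker relation contain $0$ in the interior of their convex hull. This condition is open. The instances of the axiom with a repeated element hold for every alternating function. Hence every alternating function sufficiently close to $\varphi_0$, with values in $S^1$ on distinct pairs, is a phirotope.

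For a uniform rank $2$ phirotope $\varphi$, the phased circuits supported on $\{u,v,w\}$ are the $S^1$-multiples of
\[C(u)=\varphi(v,w),\qquad C(v)=\varphi(w,u),\qquad C(w)=\varphi(u,v).\]
Choose phased circuits $C_0,\dots,C_4$ of $\varphi_0$ supported on $T_0,\dots,T_4$. By collinearity, we can take the nonzero entries of $C_0,\dots,C_3$ to be $\pm1$. We can also choose their signs so that
\begin{equation}\label{e1}
C_j(b_j)=-C_0(b_j)\qquad(j=1,2,3).
\end{equation}
The sides of a triangle sum to zero, so
\begin{equation}\label{e2}
\textstyle\sum_kc_kC_4(a_k)=0\qquad\text{for some }c_1,c_2,c_3>0.
\end{equation}

Now we perturb $\varphi_0$. For $\{j,k,l\}=\{1,2,3\}$, the pair $\{b_j,a_l\}$ lies in $T_j$ and in no other of the five triples. The value of the phirotope on this pair affects only the entry $C_j(a_k)$. Multiply $\varphi_0(b_j,a_l)$ and $\varphi_0(a_l,b_j)$ by $\exp(i\varepsilon\, C_j(a_k))$, for each of these six pairs. For small $\varepsilon>0$ the result is a phirotope. Let $\mathcal M$ be its phased matroid.

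From now on, $C_0,\dots,C_4$ denote the corresponding circuits of $\mathcal M$. They still satisfy \eqref{e1} and \eqref{e2}, and in addition
\begin{equation}\label{e3}
\Im C_j(a_k)=\sin\varepsilon>0\qquad(j,k\in\{1,2,3\},\ j\ne k).
\end{equation}

\subsection{Five independent circuits}

For $0<\eta<\pi/2$, let $\mathcal A_\eta$ be the set of complex matrices $A$ with rows $0,\dots,4$ and columns $E$ such that:
\begin{itemize}
\item $A_{je}=0$ for $e\notin T_j$;
\item for $e\in T_j$, the entry $A_{je}$ is nonzero and makes an angle less than $\eta$ with $C_j(e)$.
\end{itemize}
This is a product of open convex sectors.

\begin{lemma}\label{rank5}
For small $\eta$, every matrix in $\mathcal A_\eta$ has rank $5$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\eta_m\to0$, matrices $A_m\in\mathcal A_{\eta_m}$, and nonzero row vectors $\lambda^m$ with $\lambda^mA_m=0$. Passing to a subsequence, we may assume that the $\lambda^m$ have a common support and that their phase vectors converge to some $\lambda\ne0$. For unit vectors, containing $0$ in the convex hull is a closed condition. So for every $e\in E$, the list $(\lambda_jC_j(e))_j$ is balanced.

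Column $b_j$ involves only $C_0$ and $C_j$. By \eqref{e1}, we get $\lambda_0=\lambda_1=\lambda_2=\lambda_3$. If this common value were $0$, column $a_1$ would have exactly one nonzero term. So we may assume the common value is $1$.

By \eqref{e3}, column $a_k$ then has two terms with positive imaginary part, and its only other possibly nonzero term is $\lambda_4C_4(a_k)$. Hence $\Im(\lambda_4C_4(a_k))<0$ for $k=1,2,3$. This contradicts \eqref{e2}.
\end{proof}

Fix such an $\eta$, and write $\mathcal A=\mathcal A_\eta$ and $\Sigma=\Sigma(\mathcal M)$.

\begin{lemma}\label{select}
There is a continuous $S^1$-invariant map $A:\Sigma\to\mathcal A$ with $A(z)z=0$ for all $z\in\Sigma$.
\end{lemma}

\begin{proof}
Every triple supports a circuit. So a point $z\in\Sigma$ has at most one zero coordinate, since two zero coordinates would force all the others to vanish.

Fix $z$ and a row $j$. There are weights $w_e\ge0$, for $e\in T_j$, with $\sum_e w_eC_j(e)z_e=0$ and with $w_fz_f\ne0$ for some $f$. For $e\in T_j\setminus f$, put $A_{je}=(w_e+\delta)C_j(e)$ with $\delta>0$. For $z'$ near $z$, define $A_{jf}$ by solving $\sum_eA_{je}z'_e=0$. As $\delta\to0$ and $z'\to z$, this entry tends to $w_fC_j(f)$. So it lies in the required sector for small $\delta$ and for $z'$ close to $z$.

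Doing this for every row gives a continuous solution near each point of $\Sigma$. For each $z$, the set $\{A\in\mathcal A:Az=0\}$ is convex, and it is unchanged when $z$ is multiplied by an element of $S^1$. We may therefore combine the local solutions by a partition of unity and then average over $S^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(1) and (2)]
For $A\in\mathcal A$, let $\kappa(A)\in\C^E$ be the vector of signed maximal minors of $A$. By Lemma~\ref{rank5}, it spans $\ker A$. So Lemma~\ref{select} gives
\[z=F(z)\,\kappa(A(z))\]
for a continuous function $F:\Sigma\to\C^*$. Since $A$ is invariant, $F(uz)=uF(z)$ for all $u\in S^1$. Thus $\ph\circ F$ is the map required in (1).

Let $B=\{a_1,a_2\}$. Suppose a vector in the kernel of some $A\in\mathcal A$ vanishes on $B$. Row $4$ shows that it vanishes at $a_3$, and rows $1,2,3$ then show that it is zero. So $\kappa(A)|_B\ne0$ for all $A\in\mathcal A$, and the projection factors as
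\[\Sigma\xrightarrow{(F,A)}\C^*\times\mathcal A\longrightarrow\C^B\setminus\{0\},\qquad (c,A)\longmapsto c\,\kappa(A)|_B.\]
The middle space is homotopy equivalent to $S^1$, and the target is simply connected. Hence the projection is null-homotopic.
\end{proof}

\appendix
\section{Results quoted}

The statement of Loewy's theorem below can also be found in \cite{CGGR}.

\begin{thm}[Loewy \cite{Lo}]\label{loewy}
Let $K,K'$ be $E\times E$ matrices over a field, with $|E|\ge4$ and with equal corresponding principal minors of all orders. Suppose that:
\begin{itemize}
\item $K$ is irreducible, that is, $K[X,Y]\ne0$ for every partition of $E$ into nonempty sets $X,Y$;
\item for every such partition with $|X|,|Y|\ge2$, at least one of $K[X,Y]$ and $K[Y,X]$ has rank at least $2$.
\end{itemize}
Then $K'$ or $K'^T$ equals $\Delta K\Delta^{-1}$ for some invertible diagonal matrix $\Delta$.
\end{thm}

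\begin{thm}\label{top}
The following hold in the smooth category.
\begin{enumerate}
\item \emph{(Andreotti--Frankel; see \cite[\S7]{Mi1}.)} A smooth complex affine variety of dimension $d$ is the interior of a compact manifold built from handles of index at most $d$.
\item \emph{(Phillips \cite{Ph}.)} Let $N$ be a compact connected manifold with nonempty boundary, and let $N''$ be a manifold without boundary of the same dimension. A map $N\to N''$ that is covered by a fiberwise isomorphism of tangent bundles is homotopic to an immersion.
\item If $H$ is a compact connected $h$-cobordism of dimension at least $5$ between closed manifolds, then $H\times S^1$ is a product cobordism.
\end{enumerate}
\end{thm}

In (1) one uses the squared distance from a generic point. Its critical set is real algebraic and discrete, hence finite. In (3), the Whitehead torsion of $H\times S^1$ vanishes by the product formula \cite{KS}, since $\chi(S^1)=0$. The $s$-cobordism theorem (see \cite{Mi2}) applies because $H\times S^1$ has dimension at least $6$.

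\end{document}
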